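\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,times}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\DeclareMathOperator{\tw}{tw}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\step}[1]{\medskip\noindent\emph{#1}}

\title{Optimal Grid Minors in Map Graphs, String Graphs,\\ and Power Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine, up to a constant factor, how much treewidth forces an $r\times r$ grid minor in map graphs and in powers of graphs excluding a fixed minor. The answer is $\Theta(r^2)$ for both families. The quadratic bound, which is false for general graphs, holds for all string graphs and more generally for all intersection graphs of connected subgraphs of a graph excluding a fixed minor. For map graphs we also determine the dependence on the clique number~$\omega$: the answer is $\Theta(r\sqrt{\omega})$ for all $4\le\omega<r^2$.
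\end{abstract}

\section{Introduction}

Bidimensionality theory rests on a dichotomy: a graph has either small treewidth, which permits dynamic programming, or a large grid minor, which forces many parameters to be large. The strength of its conclusions depends on how much treewidth is needed to guarantee an $r\times r$ grid minor. Treewidth $O(r)$ suffices in planar graphs \cite{RST94} and in graphs excluding a fixed minor \cite{DH08}. For general graphs, Chekuri and Chuzhoy \cite{CC16} proved the first polynomial bound. Up to polylogarithmic factors, it was lowered to $r^9$ by Chuzhoy and Tan \cite{CT21} and recently to $r^6$ by Hajiaghayi \cite{Haj26}. Robertson, Seymour, and Thomas \cite{RST94} showed that general graphs require $\Omega(r^2\log r)$.

Demaine and Hajiaghayi \cite{DH05} (see also \cite{DHK09}) studied two families that are built from minor-free graphs but contain arbitrarily large cliques. A \emph{map graph} \cite{CGP02} has a vertex for each of a chosen set of faces of a plane graph, and two faces are adjacent when their boundaries meet. The \emph{power} $G^j$ joins the pairs of vertices at distance at most $j$ in~$G$. They proved that treewidth $O(r^3)$ forces an $r\times r$ grid minor in a map graph, noted the lower bound $\Omega(r^2)$, and asked whether the cubic bound is tight. For even and odd powers they obtained $O(r^5)$ and $O(r^7)$ when $G$ excludes a fixed minor, and $O(r^7)$ and $O(r^9)$ when $G$ is a map graph. For map graphs of clique number $\omega$ their method gives $O(r\omega)$, as recorded by Fomin, Lokshtanov, and Saurabh \cite{FLS12}. We know of no better published bounds for map graphs.

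All of these graphs are \emph{region intersection graphs} \cite{Lee17}, that is, intersection graphs of connected vertex sets of a host graph, and in each case the host excludes a fixed minor. Planar hosts give the \emph{string graphs}. Treewidth-grid relations for string graphs have been studied under additional restrictions, such as bounded degree or bounded local radius \cite{GKT14,BT22,BBGR23}.

\subsection{Our Results and Techniques}

We prove that a map graph with clique number $\omega$ and no $r\times r$ grid minor has treewidth $O(r\sqrt\omega)$, and hence $O(r^2)$ (Theorem~\ref{thm:map}). This bound is tight for all $4\le\omega<r^2$ (Proposition~\ref{prop:map}).

Our main theorem extends the quadratic bound, with no restriction on the regions: \emph{a region intersection graph over a $K_h$-minor-free host that has no $r\times r$ grid minor has treewidth $O_h(r^2)$} (Theorem~\ref{thm:rig}). In particular the exponents $3$, $5$, $7$, and $9$ above can all be replaced by~$2$, with constants independent of the power~$j$. Cliques show that this is optimal. Because of the $\Omega(r^2\log r)$ lower bound, no grid theorem for general graphs can imply these results.

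Our certificate of large treewidth is a \emph{web}, which consists of many disjoint paths crossing a disc from left to right and many crossing it from top to bottom. In a map graph we keep one path in every $\Theta(\sqrt\omega)$ and use discarded vertices to turn the remaining crossings into vertices of a planar subgraph. In a string graph we use induction on~$r$. A web of order $Cr^2$ with no dense minor contains $\Omega(C^2)$ disjoint blocks of treewidth $\Omega(r^2)$, and each block contains a grid of side about $r/\sqrt C$. The paths running between the blocks either contain a large planar minor, or contain a highly connected minor through which we can join the small grids in any pattern. Only $O(C)$ small grids are needed, and this slack absorbs all constant losses. Finally, we use the graph minor structure theorem to reduce minor-free hosts to planar hosts. Several steps adapt known arguments, which we credit where they occur.

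\subsection{Algorithmic and Combinatorial Applications}

The standard argument of bidimensionality turns our relations into parameter-treewidth bounds and algorithms.

\begin{corollary}
Let $P$ be a parameter that does not increase under taking minors and is $\Omega(r^2)$ on the $r\times r$ grid. Suppose $P(G)\le k$, where $k\ge1$. Then $\tw(G)=O_h(k)$ if $G$ is a region intersection graph over a $K_h$-minor-free host, and $\tw(G)=O(\sqrt{\omega k})$ if $G$ is a map graph of clique number~$\omega$. If $P$ can be computed in time $2^{O(w)}n^{O(1)}$ from a tree decomposition of width~$w$, then it can be computed on these graphs in time $2^{O_h(k)}n^{O(1)}$ and $2^{O(\sqrt{\omega k})}n^{O(1)}$, respectively.
\end{corollary}

Indeed, the grid minors of $G$ have side $O(\sqrt k)$, so Theorems \ref{thm:rig} and~\ref{thm:map} apply. A tree decomposition of width $O(\tw(G))$ can be found in time $2^{O(\tw(G))}n^{O(1)}$ \cite{RS95}, so no representation of $G$ is needed. The corresponding running times in \cite{DH05} have $k^{3/2}$ in the exponent for map graphs, and between $k^{5/2}$ and $k^{9/2}$ for powers.

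\section{Definitions and Preliminaries}

\paragraph{Treewidth and brambles.}
We write $\tw(G)$ for the treewidth and $\omega(G)$ for the clique number of a finite graph~$G$. Two vertex sets \emph{touch} if they intersect or are joined by an edge. A \emph{bramble} is a family of pairwise touching connected vertex sets, and its \emph{order} is the least size of a set hitting all members. The maximum order of a bramble is $\tw(G)+1$ \cite{ST93}. If $|Z|$ is less than the order, then the members avoiding $Z$ lie in one component of $G-Z$, denoted~$\beta(Z)$.

Suppose that $\cP$ and $\cQ$ are families of $n$ connected sets each, every $P\in\cP$ touches every $Q\in\cQ$, and no vertex lies in more than $c$ members of one family. Then the sets $P\cup Q$ form a bramble, and so
\begin{equation}\label{eq:cross}
\tw(G)+1\ge n/c.
\end{equation}

\paragraph{Minors and grids.}
A \emph{model} of $H$ in $G$ consists of disjoint connected \emph{branch sets} $M_x$, $x\in V(H)$, such that $M_x$ touches $M_y$ for every edge $xy$ of~$H$. For $A\subseteq V(H)$ we put $M_A=\bigcup_{x\in A}M_x$. A \emph{row} or \emph{column} of a grid model is the union of the corresponding branch sets. A graph is \emph{$s$-linked} if any $s$ disjoint pairs of vertices can be joined by disjoint paths. We use four known facts.

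\begin{theorem}\label{thm:known}\leavevmode
\begin{enumerate}
\item[(a)] Every planar graph of treewidth at least $6r-4$ has an $r\times r$ grid minor \cite{RST94}.
\item[(b)] Every graph of average degree at least $|V(H)|+6.291|E(H)|$ has an $H$ minor \cite{RW16}. In particular, average degree $14r^2$ forces an $r\times r$ grid minor.
\item[(c)] Every graph of average degree at least $4d$ has a $d$-connected subgraph \cite{Mad72}.
\item[(d)] Every $10s$-connected graph is $s$-linked \cite{TW05}.
\end{enumerate}
\end{theorem}

\paragraph{Region intersection graphs.}
A graph $G$ is a region intersection graph over the \emph{host} $\Gamma$ if there are nonempty connected \emph{regions} $R_v\subseteq V(\Gamma)$, $v\in V(G)$, such that distinct $u,v$ are adjacent exactly when $R_u\cap R_v\ne\emptyset$. String graphs are those with a planar host, or equivalently the intersection graphs of connected finite unions of segments in the plane. They are closed under deleting vertices and contracting edges.

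A map graph has a planar bipartite host whose two sides we call \emph{nations} and \emph{points}. Its vertices are the nations, and the region of a nation consists of the nation and its neighbors \cite{CGP02}.

\paragraph{Webs.}
Take a closed disc whose boundary is divided into left, top, right, and bottom sides. A \emph{web of order $k$} consists of connected polygonal subsets of the disc, called \emph{strings}, together with two families of $k$ disjoint paths in their intersection graph, called the \emph{horizontal} and \emph{vertical threads}. Every vertex lies on a thread, and may lie on one from each family. Each thread $v_1\dots v_m$ has a \emph{trace}, a simple arc obtained by concatenating nontrivial arcs contained in the strings of $v_1,\dots,v_m$, in this order. A trace meets the boundary only at its ends, which are not corners. Horizontal traces join the left side to the right, and vertical traces join the top to the bottom. Thus every horizontal thread touches every vertical thread. A \emph{subweb} is obtained by discarding some threads, along with the vertices that are left on no thread.

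\section{Treewidth-Grid Relation for Map Graphs}

In this section we show that a string graph of large treewidth contains a large clique or a large web, and we then planarize the web in the case of a map graph. The first lemma combines the path-growing argument of Gy\'arf\'as \cite{Gya87} with the linkedness of minimum hitting sets of brambles (see \cite{Ree97}). We state it in the generality needed in Section~\ref{sec:power}.

\begin{lemma}\label{lem:path}
Assign to each vertex $v$ of $G$ a nonempty connected vertex set $S_v$ of a graph~$\Lambda$, so that adjacent vertices receive intersecting sets. For $X\subseteq V(\Lambda)$ let $N_X=\{v: S_v\cap X\neq\emptyset\}$. Let $\cB$ be a bramble of order $k$ in~$G$. Suppose that, for every $p\in V(\Lambda)$, the members meeting $N_{\{p\}}$ can be hit by at most $k/6$ vertices. Then there are a path $X$ in $\Lambda$ and $\lceil k/3\rceil$ disjoint edges $u_it_i$ of~$G$, with $u_i\in N_X$ and $t_i\notin N_X$, such that
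\begin{enumerate}
\item[(a)] if $|Z|<k/2$, then all but at most $2|Z|$ of the $u_i$ lie in $\beta(Z)$; and
\item[(b)] any two disjoint sets of $m$ of the $t_i$ are joined by at least $m/2$ disjoint paths in $G-N_X$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\cB_X$ consist of the members avoiding~$N_X$. If $\cB_X$ is nonempty, then the sets $S_v$ of all vertices in its members lie in one component $\Lambda_X$ of $\Lambda-X$. Start $X$ at a vertex of $\Lambda_\emptyset$, and repeatedly extend it by a vertex of $\Lambda_X$ adjacent to its last vertex~$p$. Such a vertex exists because $\Lambda_X$ is a component of $\Lambda_{X-p}-p$ and $\Lambda_{X-p}$ is connected. Stop when the order of $\cB_X$ is first at most $2k/3$. Each step lowers the order by at most $k/6$, so it still exceeds~$k/2$.

Let $W$ be a minimum hitting set of $\cB_X$; it is disjoint from~$N_X$. A set of fewer than $k/3$ vertices misses both a member of $\cB_X$ and a member of $\cB\setminus\cB_X$, so it does not separate $N_X$ from~$W$. By Menger's theorem there are $\lceil k/3\rceil$ disjoint paths from $N_X$ to~$W$, each meeting $N_X$ only in its first vertex. Let $u_it_i$ be their first edges.

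Given $|Z|<k/2$, let $F$ be the component of $G-N_X-Z$ containing the members of $\cB_X$ that avoid~$Z$. Then $Z\cup(W\cap F)$ hits $\cB_X$, so $|W\setminus F|\le|Z|$. Hence all but at most $2|Z|$ of our paths avoid $Z$ and end in~$F$. For these paths $t_i\in F$ and $u_i\in\beta(Z)$. This proves~(a), and (b) follows from Menger's theorem.
\end{proof}

\begin{lemma}\label{lem:web}
Let $G$ be a string graph with a bramble of order $k\ge\max\{6\omega(G),60\}$. Then some subgraph of $G$ is the intersection graph of a web of order at least $k/30$. Moreover, if $|Z|<k/2$, then all but at most $2|Z|$ horizontal threads have their first vertex in~$\beta(Z)$.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:path} to the regions in a host drawn on the sphere; each $N_{\{p\}}$ is a clique. For each $i$ choose a \emph{leg}, a path in $R_{u_i}$ from $R_{t_i}$ to $X$ that meets $X$ only at its end. Removing a thin open neighborhood of $X$ leaves a closed disc. It contains the regions of all vertices outside~$N_X$, and the legs end on its boundary. We fan out legs that arrive along the same edge, so that their ends are distinct.

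Choose four consecutive groups of $\lfloor k/12\rfloor\ge k/15$ legs around the boundary to define the sides. By~(b), opposite groups are joined by at least $k/30$ disjoint paths in $G-N_X$. Extend each path by the vertices $u_i$ at its ends. Let the string of $u_i$ be its leg, and let the other strings be the regions. Each path gives a curve across the disc. Erasing loops from the curve, and dropping the vertices left with a trivial arc, yields a thread and its trace. The end vertices survive, so the last assertion follows from~(a).
\end{proof}

\begin{lemma}\label{lem:mapplanar}
A map graph $G$ with clique number $\omega$ and treewidth $w\ge10^4\omega$ has a planar subgraph of treewidth $\Omega(w/\sqrt\omega)$.
\end{lemma}

\begin{proof}
Apply the construction of Lemma~\ref{lem:web} to the bipartite host, obtaining a web of order $n\ge w/30$. The nation of a leg lies on no other trace, and we slide it along the leg to the boundary of the disc. The union of the traces is then a plane bipartite graph $B$ in which nations have degree at most~$4$ and points have degree at most~$\omega$.

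In $B$, choose $n$ paths from the left side to the right side that share no nation and use as few nations as possible. Direct them from left to right. At each point, pair the incoming edges with the outgoing edges without crossings, by repeatedly pairing off an incoming and an outgoing edge that are cyclically consecutive. Discarding closed walks, we obtain $n$ noncrossing walks from left to right. None of them contains three neighbors of one point, since a shortcut through that point would save a nation. In particular they are paths. Choose $n$ vertical paths in the same way.

Thicken each point $p$ and its edges to a disc $\Delta_p$ with the neighbors of $p$ on its boundary. Regard $\Delta_p$ as convex, and draw every passage through $p$ as a chord. The paths of each family become disjoint arcs, so they are linearly ordered, and those meeting $\Delta_p$ are consecutive. If $p$ has degree $\mu$ in~$B$, there are at most $\mu$ of them.

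Put $\lambda=\lceil16\sqrt\omega\rceil$ and keep every $\lambda$th path of each family. At most $m=\lceil\mu/\lambda\rceil$ kept paths of each family meet~$\Delta_p$. Together they use at most $4m$ neighbors of~$p$, and their chords cross at most $m^2$ times. Call $p$ \emph{heavy} if $\mu>\lambda$. In that case $m\le2\mu/\lambda$, so
\[
4m\le\mu/2\qquad\text{and}\qquad m^2\le4\mu\omega/\lambda^2\le\mu/64 .
\]
Thus a heavy point has at least $\mu/2$ neighbors on no kept path. Nations have degree at most~$4$, so Hall's theorem assigns $m^2$ such neighbors to each heavy point, with no nation assigned twice.

Make every crossing a vertex of the drawing. Label the crossings at heavy points with distinct assigned nations. Any other point has at most one crossing, which we contract along its horizontal chord into an end of that chord. The vertices of the resulting planar graph are distinct nations, and adjacent ones have a common neighbor in~$B$. It is therefore a subgraph of~$G$. A nation absorbs at most two crossings, so it lies on at most three vertical paths and one horizontal path. By~\eqref{eq:cross} the treewidth is at least $\lfloor n/\lambda\rfloor/3-1=\Omega(w/\sqrt\omega)$.
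\end{proof}

\begin{theorem}\label{thm:map}
A map graph with clique number $\omega$ and no $r\times r$ grid minor has treewidth $O(r\sqrt\omega)$, and hence $O(r^2)$.
\end{theorem}

\begin{proof}
We have $\omega<r^2$, so $\omega<r\sqrt\omega<r^2$. Either the treewidth is less than $10^4\omega$, or Lemma~\ref{lem:mapplanar} and Theorem~\ref{thm:known}(a) give the bound.
\end{proof}

The dependence on both parameters is optimal.

\begin{proposition}\label{prop:map}
For all $4\le\omega<r^2$ there is a map graph with clique number at most~$\omega$, no $r\times r$ grid minor, and treewidth $\Omega(r\sqrt\omega)$.
\end{proposition}

\begin{proof}
Put $m=\lfloor\omega/4\rfloor$ and $n=\lfloor r/\sqrt{2m}\rfloor$. If $n\le1$, then $r=O(\sqrt\omega)$ and $K_\omega$ suffices. Otherwise replace each edge of the $n\times n$ grid by $m$ parallel edges and take the line graph. This is a map graph, with the edges as nations and the grid vertices as points. Its clique number is at most~$4m$, and it has $2n(n-1)m<r^2$ vertices. The $nm$ copies of rows and the $nm$ copies of columns form a model of $K_{nm,nm}$, so the treewidth is at least $nm=\Omega(r\sqrt\omega)$.
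\end{proof}

\section{Treewidth-Grid Relation for String Graphs}

In this section we prove the quadratic bound for string graphs. We first treat webs that have no dense minor, next show how to attach disjoint paths to a minor without destroying it, and then carry out the induction.

Call a web \emph{$D$-sparse} if every thread touches at most $D$ threads of its own family, itself included, and every vertex touches at most $D$ threads of each family.

\begin{lemma}\label{lem:sparse}
For every positive integer $d$, a web of order $k$ has either a $16d$-sparse subweb of order at least $k/2$, or a model of a $d$-connected graph in which at least $d$ branch sets are threads.
\end{lemma}

\begin{proof}
Suppose there is no such model. By Theorem~\ref{thm:known}(c), the graph recording which threads of one family touch has average degree less than~$4d$. Discard from each family the fewer than $k/4$ threads of degree at least~$16d$.

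Call a vertex of a remaining horizontal thread a \emph{hub} if it touches more than $16d$ remaining vertical threads. A hub lies on no remaining vertical thread. If there were $\lceil k/4\rceil$ hubs, they and the remaining vertical threads would be the branch sets of a bipartite minor of average degree at least $32d/5$. A $d$-connected subgraph of this minor would contain at least $d$ threads. So there are fewer than $k/4$ hubs, and we discard the horizontal threads containing them. Now do the same with the two families exchanged.
\end{proof}

In a $D$-sparse web, disjoint horizontal traces lie one above the other. Number the horizontal traces $0,1,2,\dots$ along a linear extension of this partial order, and number the vertical traces similarly. If traces $i<j$ of one family intersect, then every trace numbered between them meets one of the two, so $j-i\le2D$. Consequently trace $l$ separates trace $i$ from trace $j$ whenever $i+2D<l<j-2D$. For a fixed family, call a set \emph{short} if it is any single string, or the union of the strings of one thread of that family. A short set meets at most $D$ traces of the family. Therefore:
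\begin{itemize}
\item[$(*)$] A connected union of at most four short sets cannot meet two traces of the family whose numbers differ by more than~$8D$.
\end{itemize}

\begin{lemma}\label{lem:planar}
A $D$-sparse web of order at least $54Dr$ has an $r\times r$ grid minor.
\end{lemma}

\begin{proof}
Keep the threads whose numbers are multiples of~$9D$; at least $6r$ remain in each family. If a vertex lies on only one kept thread, shrink its string to its arc of the trace. Let $\hat R$ denote the union of the strings of a kept thread~$R$. By $(*)$ these sets are disjoint within each family. A string has \emph{type} $(P,Q)$ if it meets $\hat P$ and $\hat Q$, where $P$ is horizontal and $Q$ is vertical. By $(*)$ a string has at most one type, and intersecting strings that have types have the same type. Call each component of the union of the strings that have types a \emph{cluster}.

A string without a type is an arc of one trace. It meets no string of another thread, and so it meets only the neighboring arcs of that trace, at its two ends. Thus the clusters are disjoint connected sets joined by noncrossing arcs. The intersection graph of the clusters and the strings without a type is therefore planar, and it is a minor of the graph of the web. A cluster contains vertices of only one thread of each family, so the threads of each family remain disjoint in this minor. By~\eqref{eq:cross} its treewidth is at least $6r-1$, and Theorem~\ref{thm:known}(a) applies.
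\end{proof}

The induction will need grids that cannot be cut off from a given bramble. The next lemma shows that this costs only a constant factor. Its proof uses the fact, going back to \cite{RST94}, that a minimal linkage gives rise to a path decomposition.

\begin{lemma}\label{lem:anchor}
Let $G$ and its bramble of order $k$ be as in Lemma~\ref{lem:web}, and let $n\le k/30$. Suppose that every string graph of treewidth at least $k/30-1$ has an $n\times n$ grid minor. Then $G$ has an $n\times n$ grid model such that, whenever $|Z|<n/3$, every row avoiding $Z$ lies in~$\beta(Z)$.
\end{lemma}

\begin{proof}
Take the web of order $k'\ge k/30$ from Lemma~\ref{lem:web}. Let $L,R,T,B$ be the sets of end vertices of threads on the left, right, top, and bottom sides. Every $L$--$R$ path in the graph of the web touches every $T$--$B$ path. Delete vertices and contract edges for as long as there remain $k'$ disjoint paths of each kind, replacing the four sets by their images. The result is a string graph~$G'$. It has treewidth at least $k'-1$ by~\eqref{eq:cross}, so it has an $n\times n$ grid model. We show that this model, lifted to~$G$, is as required.

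In $G'$, choose a family $\cP$ of $k'$ disjoint $L$--$R$ paths with as few vertices as possible, and any family $\cQ$ of $k'$ disjoint $T$--$B$ paths. Let $F$ be the subgraph induced by the vertices of~$\cP$. A vertex outside $F$ must be a one-vertex path of~$\cQ$, since otherwise we could delete it or contract it along its path of~$\cQ$.

By Menger's theorem and the choice of~$\cP$, every vertex of $F$ belongs to an $L$--$R$ separator of $F$ of size~$k'$. The separations $(U,U')$ of $F$ of order $k'$ with $L\subseteq U$ and $R\subseteq U'$ form a lattice, by submodularity. A maximal chain $(U_i,U_i')$ in this lattice gives a path decomposition with bags $U'_{i-1}\cap U_i$. Each bag is the union of two consecutive separators. Indeed, if it contained another vertex~$v$, we could take a separation with $v$ in its separator, form its join with $(U_{i-1},U'_{i-1})$ and then the meet with $(U_i,U_i')$, and insert the result in the chain. So each bag has at most two vertices on each path of~$\cP$. It follows that a subgraph of $F$ meeting at most $z$ paths of $\cP$ has treewidth less than~$2z$.

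Now let $z=|Z|<n/3$, and let $Z'$ be the image of $Z$ in~$G'$. The rows and columns avoiding $Z'$ lie in one component of $G'-Z'$, of treewidth at least $n-z-1\ge2z$. This component meets a path of $\cP\cup\cQ$ that avoids~$Z'$, for otherwise it would be a subgraph of $F$ meeting at most $z$ paths of~$\cP$. Hence it contains all such paths, and so at least $k'-z>2z$ vertices of~$L$. One of these lies in $\beta(Z)$ by Lemma~\ref{lem:web}.
\end{proof}

To attach paths to a minor we follow the contraction method that Robertson and Seymour \cite{RS95} used for cliques and Marx, Seymour, and Wollan \cite{MSW17} used for grids. We need a version with linear bounds.

\begin{lemma}\label{lem:root}
Let $(M_x)$ be a model of $H$ in~$G$, and let $W\subseteq V(G)$ have size~$s$. Let $\cA$ be a family of more than $2s$ disjoint connected vertex sets of $H$ such that, whenever $|J|\le s$, the members avoiding $J$ lie in one component $H_J$ of $H-J$. Suppose that, whenever $|Z|<s$, the component of $G-Z$ containing the sets $M_A$, $A\in\cA$, that avoid $Z$ meets~$W$.

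Then there is $J\subseteq V(H)$ with $|J|\le s$ that has the following property. For every $Y\subseteq V(H_J)$ meeting at least $s$ members of~$\cA$, there are $s$ disjoint paths in $H_J$ from some vertices $x_1,\dots,x_s$ to~$Y$, and $s$ disjoint paths in $G-M_{V(H_J)}$ from $W$ to neighbors of $M_{x_1},\dots,M_{x_s}$, respectively.
\end{lemma}

\begin{proof}
For $|Z|\le s$ let $\gamma(Z)$ be the component of $G-Z$ containing the sets $M_A$ that avoid~$Z$, and call $Z$ a \emph{cut} if $\gamma(Z)\cap W=\emptyset$. Thus $W$ is a cut, and every cut has size~$s$. Fix one edge of $G$ to represent each edge of~$H$. Contract edges inside branch sets, and delete any other edges that are not representatives, for as long as no cut of size less than $s$ arises. The conclusion lifts back to the original graph, so we may assume that no such operation is possible.

Both ends of an edge $uv$ that is not a representative now lie in cuts. If contracting $uv$ creates a small cut, its preimage is a cut containing $u$ and~$v$. If deleting $uv$ creates a small cut~$Z$, then $Z\cup\{u\}$ and $Z\cup\{v\}$ are cuts.

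Choose a cut $Z_0$ with $U=\gamma(Z_0)$ minimal. We claim that $U\subseteq U'=\gamma(Z)$ for every cut~$Z$. Some $M_A$ avoids $Z_0\cup Z$ and hence lies in $U\cap U'$. Writing $N(\cdot)$ for the set of outside neighbors, we have $|N(U\cap U')|+|N(U\cup U')|\le2s$ by submodularity. Both sets separate $M_A$ from~$W$, so both are cuts. Minimality of $U$ proves the claim.

Hence no vertex of $U$ lies in a cut, and every edge incident with $U$ is a representative. So $U$ consists of one-vertex branch sets, and $G[U]$ is a copy of $H_J$, where $J$ indexes the branch sets meeting~$Z_0$. A set of fewer than $s$ vertices misses some $M_A$ that meets~$Y$, and so does not separate $W$ from~$Y$. By Menger's theorem there are $s$ disjoint $W$--$Y$ paths. Each meets $Z_0$ exactly once, avoids $U$ up to that vertex, and stays in $U$ afterwards.
\end{proof}

\begin{corollary}\label{cor:root}
Let $G$ have an $n\times n$ grid model and a set $W$ of $s$ vertices, where $3\le s\le n/12$. Suppose that, whenever $|Z|<s$, the rows avoiding $Z$ lie in a component of $G-Z$ that meets~$W$. Put $q=\lfloor s/3\rfloor$. Then the vertices of the model contain a $q\times q$ grid model, and there are $q$ disjoint paths that avoid the new model and lead from $W$ to neighbors of the $q$ respective branch sets of its first column.
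\end{corollary}

\begin{proof}
Apply Lemma~\ref{lem:root} with $\cA$ the set of rows. Some interval of $2s$ consecutive columns contains at most $s/6$ vertices of~$J$. Choose $2q+1$ columns in this interval that avoid~$J$, and let $Y$ be the middle one. Stop each of the $s$ paths in $H_J$ at its first vertex in~$Y$. By symmetry, at least $s/2$ of them have no vertex to the right of~$Y$. At least $q$ of these end in rows that avoid $J$ within the interval. From $Y$ rightwards, these rows and the chosen columns contain a subdivided $q\times q$ grid in~$H_J$. Extend the corresponding paths from $W$ through the branch sets of the paths in~$H_J$, stopping just before~$Y$.
\end{proof}

\begin{theorem}\label{thm:string}
There is a constant $C$ such that every string graph of treewidth at least $Cr^2$ has an $r\times r$ grid minor.
\end{theorem}

\begin{proof}
Let $C$ be sufficiently large; the constants hidden in asymptotic notation below do not depend on~$C$. Take a counterexample with $r$ minimum. Its clique number is less than~$r^2$, and by Theorem~\ref{thm:known}(b) it has no $14r^2$-connected minor. Lemmas \ref{lem:web} and~\ref{lem:sparse} give a $D$-sparse web of order at least $Cr^2/60$, where $D=224r^2$. From now on $G$ is the intersection graph of this web. Lemma~\ref{lem:planar} implies $r=\Omega(C)$. Put
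\[
n=\lfloor r/\sqrt C\rfloor,\qquad s=\lfloor n/12\rfloor,\qquad p=\lfloor s/24\rfloor,\qquad t=\lceil r/p\rceil .
\]
Then $n,s,p=\Theta(r/\sqrt C)$ and $t=\Theta(\sqrt C)$. We will join $t^2$ grids of side $p$ into a grid of side $tp\ge r$.

In each family, call the traces numbered by multiples of $19D$ the \emph{guides}. \emph{Strip $a$} is the closed part of the disc between guides $19D(a-1)$ and $19Da$. \emph{Band $a$} consists of the $D$ threads numbered $19D(a-1)+9D+i$, $0\le i<D$. Each family has $\Omega(C)\ge2t+1$ strips. By $(*)$, no string meets two guides of one family, or a guide and the trace of a band thread of the same family. In particular, all strings of band $a$ lie strictly between the guides of strip~$a$.

The threads of the odd bands are the \emph{service threads}. They form a subweb of order $\Omega(Cr^2)$. For $a,b\in\{2,4,\dots,2t\}$, the \emph{block} $V_{ab}$ is the set of vertices whose strings meet both horizontal strip $a$ and vertical strip~$b$. The blocks are disjoint from each other and from all service threads.

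\step{Step 1: A grid in each block.}
Fix $V=V_{ab}$, and consider only the threads of horizontal band $a$ and vertical band~$b$. A \emph{piece} of such a horizontal thread is a subarc of its trace whose ends lie on the guides of vertical strip~$b$ and whose interior lies strictly between them. The piece is \emph{spanning} if its ends lie on different guides. Pieces of the vertical threads are defined in the same way with horizontal strip~$a$. We identify a piece with the subpath of its thread formed by the vertices whose arcs it meets. This subpath lies in~$V$.

For $A\subseteq V$, let $\partial A$ be the set of neighbors of $A$ in $V\setminus A$. Suppose $|\partial A|<D$, and take a horizontal thread $P$ and a vertical thread $Q$ avoiding~$\partial A$. Each of their pieces is contained in $A$ or disjoint from it. Every crossing of their traces lies on one piece of each, and these two pieces are both in $A$ or both outside it. (A common subarc counts as one crossing if the traces change sides along it, and otherwise as none.) A piece carries an odd number of crossings exactly when it is spanning. Hence the numbers of spanning pieces of $P$ and of $Q$ contained in $A$ have the same parity. This parity is therefore the same for all threads avoiding~$\partial A$, and we call $A$ \emph{odd} if it is odd. The set $V$ is odd. If $A$ is odd and $|\partial A\cup Z|<D$, then some component of $G[A]-Z$ is odd, as we see by counting along a thread that avoids $\partial A\cup Z$.

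We now use a minimal-separation argument as in \cite{DJGT99}. Let $A$ be a minimal odd set with $|\partial A|\le D/2$. For $Z\subseteq V$ with $|Z|<D/4$, choose an odd component $A_Z$ of $G[A]-Z$. Then $|\partial A_Z|\ge D/2$, since otherwise deleting any vertex from $A_Z$ would leave an odd component contradicting the minimality of~$A$. So the connected set $A_Z\cup(\partial A_Z\setminus Z)$ avoids $Z$ and contains more than half of~$\partial A$. These sets form a bramble in $G[V]$ of order at least $D/4=56r^2$.

Since $56r^2/30-1\ge r^2\ge Cn^2$ and $n<r$, the minimality of $r$ allows us to apply Lemma~\ref{lem:anchor}. We obtain an $n\times n$ grid model in $G[V]$ with the following property. If $|Z|<s$, then the rows avoiding $Z$ lie in the component of $G[V]-Z$ containing~$A_Z$. This component contains a piece of every thread of the two bands that avoids $\partial A\cup Z$.

\step{Step 2: From the grids to the service threads.}
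Give each block $V_{ab}$ a set of $s$ private threads of horizontal band $a$ that avoid its set~$\partial A$. Give it also $s$ private pairs $Q_i^-,Q_i^+$ of threads from vertical bands $b-1$ and $b+1$. Since $ts=O(r)$, we have $ts\le D/2$, so no thread needs to be chosen twice. Let $U_{ab}$ consist of $V_{ab}$ and those vertices of its private horizontal threads that lie in no block. The sets $U_{ab}$ are disjoint.

Add to $G[U_{ab}]$ new vertices $w_1,\dots,w_s$, joining $w_i$ to the vertices whose strings meet the trace of $Q_i^-$ or~$Q_i^+$. By $(*)$ none of these vertices lies in~$V_{ab}$. A set $Z$ of fewer than $s$ vertices misses some $w_i$ and some private horizontal thread~$P$. By Step~1, the rows avoiding $Z$ are connected outside $Z$ to a piece of~$P$. Follow the trace of $P$ from this piece until it first meets the trace of $Q_i^-$ or~$Q_i^+$. No vertex on the way lies in another block, since its string would meet both one of these two traces and a vertical guide. So we reach $w_i$ within~$U_{ab}$.

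Corollary~\ref{cor:root} therefore applies. It gives a \emph{small grid} of side $\lfloor s/3\rfloor\ge8p$ in~$V_{ab}$, and disjoint paths in $U_{ab}$ that avoid it. Each row of the small grid has its own path, which starts at a neighbor of the row's first branch set and touches its own private service thread.

\step{Step 3: Joining the grids.}
Put $\sigma=4pt^2=O(\sqrt C\,r)$ and $d=11\sigma$. The service web has order $\Omega(Cr^2)\ge2\cdot54\cdot16dr$ and no $r\times r$ grid minor. By Lemmas \ref{lem:sparse} and~\ref{lem:planar}, it contains a model of a $d$-connected graph $H$ in which at least $d$ branch sets are service threads.

Delete the small grids from~$G$. For $8p$ rows of each small grid, add a new vertex, called a \emph{port}, adjacent to the start of that row's path. For each block, add $4p$ new \emph{roots} adjacent to all its ports. Call the resulting graph $G^*$, and let $W$ be the set of its $\sigma$ roots. Each port, together with its path and its private service thread, forms a connected set, and every vertex lies in at most two of these sets.

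Let $|Z|<\sigma$, and suppose $Z$ contains all the roots of exactly $j$ blocks. The other blocks have $8p(t^2-j)$ ports, and $Z$ has fewer than $4p(t^2-j)$ further vertices. So some root is connected in $G^*-Z$ to a service thread avoiding~$Z$. All such threads lie in one component, and one of them is a branch set of~$H$.

Thus Lemma~\ref{lem:root} applies in $G^*$, with $\cA$ the family of singletons of $H$ and $Y=V(H_J)$. It gives disjoint paths from the roots to neighbors of distinct branch sets of~$H_J$, avoiding all branch sets of~$H_J$. The second vertices of these paths select $4p$ ports of each block. The graph $H_J=H-J$ is $10\sigma$-connected. By Theorem~\ref{thm:known}(d), any disjoint pairs of selected rows can be joined, at their first branch sets, by disjoint paths of $G$ whose interiors avoid all small grids.

The selected rows of a small grid, with its first $2p+1$ columns, give a grid minor with $4p$ rows. Take its $p\times p$ subgrid on rows $p+1,\dots,2p$ and columns $2,\dots,p+1$. For $1\le i\le p$, leave this subgrid
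\begin{itemize}
\item from the left side, along row $p+i$;
\item from the top, up column $i+1$ to row $p+1-i$;
\item from the bottom, down column $i+1$ to row $2p+i$;
\item from the right side, along row $2p+1-i$ to column $p+1+i$, and then down to row $3p+i$.
\end{itemize}
In each case continue left to the first column. These $4p$ paths are disjoint outside the subgrid and end in distinct selected rows. Arrange the $t^2$ subgrids in a square array and pair the corresponding rows for facing sides. We obtain a $tp\times tp$ grid minor, a contradiction.
\end{proof}

\section{Treewidth-Grid Relation for Power Graphs}\label{sec:power}

In this section we pass from planar hosts to minor-free hosts, and deduce the bound for powers. The main step is to find a string graph as a minor while losing only a constant factor in treewidth.

A \emph{tangle of order $\theta$} designates a small side and a large side of every separation of order less than~$\theta$, so that the subgraphs induced by three small sides never cover the graph. We use the structure theorem of Robertson and Seymour in the form given by Diestel, Kawarabayashi, M\"uller, and Wollan.

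\begin{theorem}[{\cite[(3.1)]{RS03}, \cite[Theorem 1]{DKMW12}}]\label{thm:structure}
For every $h\ge5$ there are $\alpha$ and $\theta$ such that the following holds. If $\Gamma$ is $K_h$-minor-free and has a tangle of order at least~$\theta$, then there is a set $A$ of at most $\alpha$ vertices such that $\Gamma-A$ is a union of edge-disjoint graphs $\Gamma_0,\Gamma_1,\dots,\Gamma_m$ with these properties.
\begin{enumerate}
\item[(a)] $\Gamma_0$ is drawn in a closed surface $\Sigma$ in which $K_h$ cannot be drawn. The graphs $\Gamma_i$, $i\ge1$, meet each other only in~$\Gamma_0$. Each is assigned a closed disc that meets the drawing exactly in $V(\Gamma_i\cap\Gamma_0)$, on its boundary. The discs have disjoint interiors.
\item[(b)] At most $\alpha$ of the $\Gamma_i$, $i\geq1$, are \emph{vortices}, and these are disjoint. If a vortex meets $\Gamma_0$ in $w_1,\dots,w_l$, in order around its disc, then it has a path decomposition $B_1,\dots,B_l$ with $w_j\in B_j$ and $|B_j\cap B_{j+1}|\le\alpha$. Every other $\Gamma_i$, $i\ge1$, is a \emph{cell} and has at most three vertices in~$\Gamma_0$.
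\item[(c)] If a separation in the tangle has $A$ in its separator, then its large side is not contained in $V(\Gamma_i)\cup A$ for any $i\ge1$.
\end{enumerate}
\end{theorem}

We also use a converse \cite{JW13}: a graph obtained by attaching a bounded number of vortices with bags of bounded size to a graph of bounded genus has no clique minor above a bounded size.

We deal with cells first. Call a host \emph{flat} if its vertices are partitioned into pairwise nonadjacent \emph{nodes} and sets called \emph{interiors}, such that each interior has at most three neighbors, all of them nodes, and identifying each interior to a single vertex gives a planar graph.

\begin{lemma}\label{lem:flat}
Let $G$ be a region intersection graph over a flat host. Let $\cP$ and $\cQ$ be families of $n$ disjoint paths each in~$G$. Suppose that, for all $P\in\cP$ and $Q\in\cQ$, some node lies both in a region of $P$ and in a region of~$Q$. Then $G$ has a minor that is a string graph of treewidth at least $n/50-1$.
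\end{lemma}

\begin{proof}
Call a vertex \emph{visible} if its region contains a node, and \emph{hidden} otherwise. The region of a hidden vertex lies in one interior. Let $u,u'$ be consecutive visible vertices of a path in $\cP\cup\cQ$ whose regions share no node. Both regions meet one interior, which contains the regions of all vertices between $u$ and~$u'$. So we can choose distinct nodes $x\in R_u$ and $y\in R_{u'}$ adjacent to this interior. Call the subpath from $u$ to $u'$ an \emph{$xy$-bridge} of the interior, with \emph{$x$-end} $u$ and \emph{$y$-end}~$u'$. We treat ends of different bridges as distinct objects. A hidden vertex lies on at most two bridges, and a visible vertex accounts for at most four ends.

Fix an interior. Name its neighbors $x,y,z$ (some may be absent) so that the numbers $a,b,c$ of $xy$-, $xz$-, and $yz$-bridges satisfy $a\ge b\ge c$. We choose paths, called \emph{links}, that lead from $x$-ends through hidden vertices to $y$-ends or $z$-ends.

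If $b\ge2$, send half a unit of flow along every $xy$-bridge and $xz$-bridge. This respects unit capacities on hidden vertices and on ends. By integrality of flows there are $\lfloor a/2\rfloor$ links to $y$-ends and $\lfloor b/2\rfloor$ links to $z$-ends, no two sharing a hidden vertex or an end. If $b\le1$, take as links $\lceil a/2\rceil$ of the $xy$-bridges, all from the same family. If $b=1$, obtain one more link by following the $xz$-bridge from its $z$-end; if it meets a hidden vertex of a link, switch at the first such vertex and follow that link to its $x$-end. In every case, links that share a hidden vertex have the same $x$-end. So we can contract the hidden vertices of each link into its $x$-end.

It follows that $G$ has as a minor the graph $G'$ on the visible vertices in which two vertices are adjacent if they share a node or are the ends of a link. This is a string graph. To represent it, replace each interior by edges between its neighbors, which preserves planarity, and restrict each region to its nodes. For each link, add a subdivided parallel edge between its two nodes, and give the new vertex to the two ends of the link.

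Assign to each $xy$-bridge a link of its interior ending at~$y$, to each $xz$-bridge one ending at~$z$, and to each $yz$-bridge one of each kind. We can do this using every link at most six times. The visible vertices of a path, together with the ends of the links assigned to its bridges, form a connected set in~$G'$. Every end is used by at most two links, so a vertex lies in at most $2+4\cdot2\cdot6=50$ of these sets. The sets arising from $\cP$ touch those arising from~$\cQ$, and \eqref{eq:cross} completes the proof.
\end{proof}

\begin{lemma}\label{lem:reduce}
For every $h$ there is $c_h$ such that the following holds for all positive integers~$d$. Let $G$ be a region intersection graph over a $K_h$-minor-free host, with no minor of average degree at least~$d$. If $\tw(G)\ge c_hd$, then $G$ has a minor that is a string graph of treewidth at least $\tw(G)/c_h$.
\end{lemma}

\begin{proof}
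We may assume $h\ge5$. Hidden constants in this proof depend only on~$h$. Take a bramble of order $k=\tw(G)+1$, and assume that $k/d$ is sufficiently large. Each vertex of the host $\Gamma$ lies in at most $d$ regions.

\step{Step 1: An embedded quotient.}
Take $\alpha,\theta$ from Theorem~\ref{thm:structure}, with $\theta\ge3\alpha+4$. Given a separation of $\Gamma$ of order less than~$\theta$, let $Z$ be the set of at most $\theta d$ vertices whose regions meet the separator. Declare large the side containing the regions of~$\beta(Z)$. Any three such sets $Z$ miss a common member of the bramble, so this is a tangle, and we apply the theorem to it. Delete~$A$, the vertices of $G$ whose regions meet~$A$, and the bramble members containing them. The bramble still has order at least~$k/2$.

Call the vertices of $\Gamma_0$ nodes. Regard each edge of $\Gamma_0$ as a further cell, and subdivide every cell edge that joins two nodes. In each vortex, replace every vertex by a path of copies, one for each bag containing it, and place each edge between copies in a common bag. The node $w_j$ also remains, joined to its copy in~$B_j$. A region receives all copies of its vertices, and the subdividing vertices of edges with both ends in it. This does not change~$G$.

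Let $\pi$ fix the nodes, identify the other vertices of each cell to one \emph{center}, and identify the copies in each bag to one \emph{ring vertex}. The image of the host is a graph~$\Lambda$ that can be drawn in~$\Sigma$, with the ring vertices of each vortex placed in order just inside its disc. In each vortex disc, \emph{mark} a point that can be joined to each of these ring vertices by a curve otherwise disjoint from~$\Lambda$.

Each vertex $p$ of $\Lambda$ has $O(1)$ \emph{gates} in~$\Gamma$. These are $p$ itself for a node, the nodes of the cell for a center, and the vertices of $B_j\cap(B_{j-1}\cup B_{j+1}\cup\{w_j\})$ for the ring vertex of~$B_j$. A connected set meeting both $\pi^{-1}(p)$ and its complement contains a gate or a copy of one. By Theorem~\ref{thm:structure}(c), a bramble member whose regions meet $\pi^{-1}(p)$ has a region containing a gate of~$p$. So these members are hit by $O(d)$ vertices, and Lemma~\ref{lem:path} applies with $S_v=\pi(R_v)$. It gives a path $X$ in $\Lambda$ and $\Omega(k)$ edges~$u_it_i$.

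\step{Step 2: Routes.}
For each $i$ choose a leg, a path in $R_{u_i}$ from $R_{t_i}$ to $\pi^{-1}(X)$ that meets $\pi^{-1}(X)$ only at its end. Only $O(d)$ legs end over any one vertex of~$X$, because their regions contain gates of that vertex. Hence we can divide $X$ into $h(h-1)$ disjoint subpaths, called \emph{segments}, each receiving $\Omega(k)$ legs. Group them into $h$ runs of $h-1$ consecutive segments, and pair the segments so that every two runs are joined by one pair.

For each pair, Lemma~\ref{lem:path}(b) gives $\Omega(k)$ disjoint paths in $G-N_X$, which we extend by the vertices $u_i$ at their ends. Following the legs and the regions and erasing loops turns each into a \emph{route}. This is a path of the host that meets $\pi^{-1}(X)$ only at its ends and is a concatenation of subpaths in the regions of the successive vertices of a path of~$G$. Routes \emph{touch} if their paths in $G$ do. The \emph{track} of a route is a path chosen within its image in~$\Lambda$, with the same ends. Contract each segment in $\Sigma$ to a point, and mark these points as well.

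A route whose track passes through a center uses two nodes of that cell, and a cell has at most three nodes. So the tracks of routes that do not touch can share inner vertices only at ring vertices.

\step{Step 3: Parallel routes.}
Fix the family of routes for one pair, with ends at the marked points $x,x'$. Call five routes $P_1,\dots,P_5$ \emph{parallel} if no two touch, their tracks are internally disjoint, and the tracks lie in this order in a closed disc bounded by the first and last, which contains no marked point or ring vertex apart from $x,x'$. We claim that there is $n_0=O(1)$ such that any $n_0$ routes, no two of which touch, include five parallel ones.

Replace each cell and each bag of $\Gamma-A$ by a clique on its gates. By \cite{JW13} the resulting graph has only clique minors of bounded size. Our routes give disjoint connected sets in it, and two sets are adjacent if the tracks share an inner ring vertex. By Ramsey's theorem, if $n_0$ is large then many of the tracks are internally disjoint. The genus of $\Sigma$ and the number of marked points are bounded. So, by Euler's formula, all but $O(1)$ of the angles between these tracks at $x$ belong to faces that are open discs bounded by two tracks and contain no marked point. Take six consecutive such faces. The closure of the middle four contains no ring vertex apart from $x,x'$, for otherwise the marked point of its vortex would lie in one of the six faces. This proves the claim.

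The graph recording which routes of the family touch is a minor of~$G$. Hence two independent uniformly random routes touch with probability $O(d/k)$, and among $n_0$ of them no two touch with probability at least~$1/2$. So five random routes $P_1,\dots,P_5$ are parallel with probability at least $2\eta$, where $\eta=1/(4n_0^5)$. Call $P_3$ \emph{central} if this probability, conditioned on~$P_3$, is at least~$\eta$. At least an $\eta$ fraction of the routes are central.

For each central $P_3$, fix $P_1$ and $P_5$ so that the conditional probability is still at least~$\eta$. The closed discs between the tracks of $P_1,P_3$ and of $P_3,P_5$ are the two \emph{lanes} of~$P_3$. They are determined by their boundaries, because there are marked points other than $x,x'$. Each lane contains the tracks of $\Omega(k)$ routes that touch neither of its bounding routes.

\step{Step 4: A crossed lane.}
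As in the crossing argument of \cite{Mat14}, choose a random central route from each of the $\binom h2$ families. Two of the chosen tracks must intersect, since otherwise the tracks and the runs would give a $K_h$ minor of~$\Lambda$. By averaging, the track of some central route $P_3$ meets the tracks of $\Omega(k)$ routes of another family.

The image of each of these routes starts outside the lanes of~$P_3$ and avoids $x,x'$. So the route has a subpath whose image crosses one lane, from its outer track to the track of~$P_3$. By symmetry, $\Omega(k)$ of these subpaths cross the lane between $P_1$ and~$P_3$; call their family~$\cQ$. Let $\cP$ be the family of $\Omega(k)$ routes in this lane given by Step~3, each with its two end vertices in the host removed. The image of any $Q\in\cQ$ meets the track of any $P\in\cP$ inside the lane, at a node or a center. In the second case both paths use two nodes of the cell. Either way, $P$ and $Q$ share a node.

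A connected set of host vertices that avoids $\pi^{-1}(X)$, $P_1$, and $P_3$, and whose image meets the open lane, has its whole image in the closed lane. Indeed, it could leave only through a center on a bounding track, and it would then share a node of that cell with $P_1$ or~$P_3$. This applies to each path in~$\cP$. It also applies to the whole region of any vertex of $G$ used by both $\cP$ and~$\cQ$. Such a vertex is not in~$N_X$, because different families use different vertices~$u_i$.

Keep the regions of these shared vertices, shrink the region of each vertex used by just one family to its subpath, and delete all other vertices of~$G$. The new intersection graph is a subgraph of~$G$. Its regions are connected within the part of the host that is mapped into the lane minus $\{x,x'\}$, and this part is flat. Lemma~\ref{lem:flat} now gives a string graph of treewidth $\Omega(k)$ as a minor.
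\end{proof}

\begin{theorem}\label{thm:rig}
For every $h$ there is $C_h$ such that every region intersection graph over a $K_h$-minor-free host with treewidth at least $C_hr^2$ has an $r\times r$ grid minor.
\end{theorem}

\begin{proof}
Put $C_h=c_h\max\{14,C\}$. If some minor has average degree at least $14r^2$, apply Theorem~\ref{thm:known}(b). Otherwise apply Lemma~\ref{lem:reduce} with $d=14r^2$, and then Theorem~\ref{thm:string}.
\end{proof}

\begin{corollary}
Let $j\ge1$ and $h\ge5$. If $G$ is $K_h$-minor-free and $\tw(G^j)\ge C_hr^2$, or if $G$ is a map graph and $\tw(G^j)\ge Cr^2$, then $G^j$ has an $r\times r$ grid minor. For every $j\ge2$ these bounds are optimal up to the constants.
\end{corollary}

\begin{proof}
In the first case, let the host be $G$ with every edge subdivided once; it is still $K_h$-minor-free. In the second case, take the planar bipartite host of~$G$. Distances between vertices of $G$ double in the host, so $G^j$ is the intersection graph of the balls of radius $j$ around them. For the lower bound, the $j$th power of a star on $r^2-1$ vertices is a clique. It has treewidth $r^2-2$ and too few vertices to contain the grid.
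\end{proof}

\section{Conclusion}

The cubic bound for map graphs is not tight. For map graphs, string graphs, and powers of minor-free graphs, cliques are extremal up to a constant factor, and the logarithmic factor required in general graphs disappears.

Some questions remain. We have not tried to optimize the dependence of $C_h$ on~$h$. The bound $O(r\sqrt\omega)$ fails for string graphs, as complete bipartite graphs show, but we do not know whether it holds for powers of minor-free graphs. Finally, region intersection graphs over minor-free hosts exclude a fixed induced minor, and their separator theorem extends to all graphs excluding a fixed induced minor \cite{DRSW26}. Our proof relies on the host, but we expect the same extension here.

\begin{conjecture}
For every graph $H$ there is a constant $c$ such that every graph with no induced $H$ minor and treewidth at least $cr^2$ has an $r\times r$ grid minor.
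\end{conjecture}

\small
\begin{thebibliography}{DKMW12}

\bibitem[BBGR23]{BBGR23} G.~Berthe, M.~Bougeret, D.~Gon\c{c}alves, and J.-F. Raymond. Subexponential algorithms in geometric graphs via the subquadratic grid minor property: the role of local radius. arXiv:2306.17710, 2023.

\bibitem[BT22]{BT22} J.~Baste and D.~M. Thilikos. Contraction bidimensionality of geometric intersection graphs. arXiv:2207.09751, 2022.

\bibitem[CC16]{CC16} C.~Chekuri and J.~Chuzhoy. Polynomial bounds for the grid-minor theorem. \emph{J. ACM} 63, 2016.

\bibitem[CGP02]{CGP02} Z.-Z. Chen, M.~Grigni, and C.~H. Papadimitriou. Map graphs. \emph{J. ACM} 49, 2002.

\bibitem[CT21]{CT21} J.~Chuzhoy and Z.~Tan. Towards tight(er) bounds for the excluded grid theorem. \emph{J. Combin. Theory Ser. B} 146, 2021.

\bibitem[DH05]{DH05} E.~D. Demaine and M.~Hajiaghayi. Bidimensionality, map graphs, and grid minors. arXiv:cs/0502070, 2005.

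\bibitem[DH08]{DH08} E.~D. Demaine and M.~Hajiaghayi. Linearity of grid minors in treewidth with applications through bidimensionality. \emph{Combinatorica} 28, 2008.

\bibitem[DHK09]{DHK09} E.~D. Demaine, M.~Hajiaghayi, and K.~Kawarabayashi. Algorithmic graph minor theory: improved grid minor bounds and Wagner's contraction. \emph{Algorithmica} 54, 2009.

\bibitem[DJGT99]{DJGT99} R.~Diestel, T.~R. Jensen, K.~Yu. Gorbunov, and C.~Thomassen. Highly connected sets and the excluded grid theorem. \emph{J. Combin. Theory Ser. B} 75, 1999.

\bibitem[DKMW12]{DKMW12} R.~Diestel, K.~Kawarabayashi, T.~M\"uller, and P.~Wollan. On the excluded minor structure theorem for graphs of large tree-width. \emph{J. Combin. Theory Ser. B} 102, 2012. arXiv:0910.0946.

\bibitem[DRSW26]{DRSW26} J.~Davies, P.~Rz\c{a}\.zewski, J.~Spalding-Jamieson, and B.~Walczak. Revisiting separators in string graphs, region intersection graphs, and induced-minor-free graphs. arXiv:2610.23792, 2026.

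\bibitem[FLS12]{FLS12} F.~V. Fomin, D.~Lokshtanov, and S.~Saurabh. Bidimensionality and geometric graphs. In \emph{Proc. SODA}, 2012. arXiv:1107.2221.

\bibitem[GKT14]{GKT14} A.~Grigoriev, A.~Koutsonas, and D.~M. Thilikos. Bidimensionality of geometric intersection graphs. In \emph{Proc. SOFSEM}, 2014. arXiv:1308.6166.

\bibitem[Gy\'a87]{Gya87} A.~Gy\'arf\'as. Problems from the world surrounding perfect graphs. \emph{Zastos. Mat.} 19, 1987.

\bibitem[Haj26]{Haj26} M.~Hajiaghayi. A polynomial-time sixth-power excluded grid theorem. arXiv:2611.16755, 2026.

\bibitem[JW13]{JW13} G.~Joret and D.~R. Wood. Complete graph minors and the graph minor structure theorem. \emph{J. Combin. Theory Ser. B} 103, 2013. arXiv:1105.3549.

\bibitem[Lee17]{Lee17} J.~R. Lee. Separators in region intersection graphs. In \emph{Proc. ITCS}, 2017.

\bibitem[Mad72]{Mad72} W.~Mader. Existenz $n$-fach zusammenh\"angender Teilgraphen in Graphen gen\"ugend gro{\ss}er Kantendichte. \emph{Abh. Math. Sem. Univ. Hamburg} 37, 1972.

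\bibitem[Mat14]{Mat14} J.~Matou\v{s}ek. Near-optimal separators in string graphs. \emph{Combin. Probab. Comput.} 23, 2014.

\bibitem[MSW17]{MSW17} D.~Marx, P.~Seymour, and P.~Wollan. Rooted grid minors. \emph{J. Combin. Theory Ser. B} 122, 2017.

\bibitem[Ree97]{Ree97} B.~A. Reed. Tree width and tangles: a new connectivity measure and some applications. In \emph{Surveys in Combinatorics}, 1997.

\bibitem[RS95]{RS95} N.~Robertson and P.~D. Seymour. Graph minors XIII: The disjoint paths problem. \emph{J. Combin. Theory Ser. B} 63, 1995.

\bibitem[RS03]{RS03} N.~Robertson and P.~D. Seymour. Graph minors XVI: Excluding a non-planar graph. \emph{J. Combin. Theory Ser. B} 89, 2003.

\bibitem[RST94]{RST94} N.~Robertson, P.~D. Seymour, and R.~Thomas. Quickly excluding a planar graph. \emph{J. Combin. Theory Ser. B} 62, 1994.

\bibitem[RW16]{RW16} B.~Reed and D.~R. Wood. Forcing a sparse minor. \emph{Combin. Probab. Comput.} 25, 2016.

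\bibitem[ST93]{ST93} P.~D. Seymour and R.~Thomas. Graph searching and a min-max theorem for tree-width. \emph{J. Combin. Theory Ser. B} 58, 1993.

\bibitem[TW05]{TW05} R.~Thomas and P.~Wollan. An improved linear edge bound for graph linkages. \emph{European J. Combin.} 26, 2005.

\end{thebibliography}

\end{document}
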